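\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\II}{\mathbb I}
\newcommand{\UU}{\mathbb U}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Vv}{\mathcal V}
\newcommand{\bs}{{\boldsymbol s}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\brho}{{\boldsymbol\rho}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\ee}{\mathrm e}
\newcommand{\rd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

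\title{\sffamily Optimal sparse-grid sampling recovery in Bochner spaces\\ and applications to parametric PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the convergence rate of sampling recovery for holomorphic vector-valued functions of infinitely many variables whose inverse radii of holomorphy belong to $\ell_q$. For every $0<q<\infty$, polynomial interpolation on an explicit sparse grid with $n$ points has error $O(n^{-1/q})$. On the infinite cube this holds in the uniform norm and for values in any Banach space. For Gaussian parameters it holds in any prescribed $L_p$, $p<\infty$, and for values in a space of finite cotype. We apply this to elliptic PDEs with affine or log-normal inputs, for which Bartel and D\~ung obtained the rate $n^{-1/q}$ in $L_2$ and for $q<2$ by least squares. Our result removes the restriction on $q$, strengthens the norm, and gains a factor $n^{-1/2}$ over the known bounds for sparse grids. Lower bounds show that the rate is optimal, also for the PDEs themselves.
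\end{abstract}

\section{Introduction and main results}

The solution of a PDE with random inputs is a function $u(\by)$ of infinitely many parameters $\by\in\UU^\infty$, where $\UU$ is $\II:=[-1,1]$ or $\RR$. A basic question of Computational Uncertainty Quantification is how well $u$ can be reconstructed from $n$ calls to a solver that is treated as a black box; see \cite{CD,DNSZ} for background. We study this question for linear algorithms, and discretize the parametric variables only.

The model problem is $-\dv(a(\by)\nabla u(\by))=f$ in a domain $D$, with a uniformly elliptic affine coefficient $a(\by)=\bar a+\sum_jy_j\psi_j$ or a log-normal coefficient $a(\by)=\exp(\sum_jy_j\psi_j)$. The standard assumption is that a positive sequence $\brho=(\rho_j)_{j\in\NN}$ satisfies
\begin{equation}\label{hyp}
\Big\|\sum_{j\in\NN}\rho_j|\psi_j|\Big\|_{L_\infty(D)}\le R<\infty,\qquad \brho^{-1}\in\ell_q(\NN).
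\end{equation}
Then $n$-term polynomial chaos expansions converge in $L_2$ at the rate $n^{-1/q}$, for every $0<q<\infty$ \cite{BCM,BCDM}. These expansions are not computed from samples.

Bartel and D\~ung \cite[Theorem 3.1]{BD} proved that for $q<2$ the same $L_2$-rate is attained from $n$ samples. They place $u$ in a Hilbert space defined by weighted $\ell_2$-summability and transfer to it the least squares bound of \cite{DKU}. The choice of points has since been made constructive in \cite{CDKU}. This approach needs a kernel of finite trace, and without it the sampling widths of a general Hilbert space admit no comparable bound \cite{HKNV}. It therefore excludes rough fields such as the Brownian bridge. Randomized least squares \cite{CoDo} works for every $q$, but bounds the expected $L_2$-error for each fixed function and gives no common set of points.

For sparse-grid interpolation the known rate under \eqref{hyp} is $n^{-(1/q-1/2)}$, again for $q<2$; see \cite{EST,Dung,DNSZ,DNPS}. The same rate follows from \cite{BCM} for uniform approximation in the affine case. Recently Li and Zhang \cite{LZ} showed that holomorphic maps preserve the algebraic decay of Kolmogorov widths up to an arbitrarily small loss. In the affine case this bounds the widths of the solution set by $O(n^{-s})$ for every $s<1/q$. Their subspaces depend on the map, and unbounded parameters are not covered.

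We now describe our setting. Let $X$ be a complex Banach space and $\bmu$ the infinite tensor power of a probability measure $\mu$ on $\UU$. Two cases are treated together:
\begin{itemize}
\item[(A)] $\UU=\II$, $\mu$ is a Jacobi measure, $2\le p\le\infty$, and $X$ is arbitrary;
\item[(G)] $\UU=\RR$, $\mu$ is the standard Gaussian measure $\gamma$, $2\le p<\infty$, and $X$ has finite cotype.
\end{itemize}
Finite cotype means that for some $2\le t<\infty$ and $C_X$,
\begin{equation}\label{cotype}
\sum_i\|x_i\|_X^t\le C_X^t\,\EE\Big\|\sum_i\epsilon_ix_i\Big\|_X^t
\end{equation}
for all finite families $x_i\in X$, where the $\epsilon_i$ are independent random signs. Hilbert spaces satisfy this with $t=2$ and $C_X=1$. The inequality persists when $t$ is increased, so we take $t$ to be an integer with $t\ge p$.

For a positive sequence $\brho$ with $\brho^{-1}\in\ell_q(\NN)$, let $Z_\brho$ be the Banach space of all $\bz\in\CC^\infty$ with $z_j/\rho_j\to0$, normed by $\|\bz\|_\brho:=\sup_j|z_j|/\rho_j$. Define the open set
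\[
\Omega_\brho:=\Big\{\bz\in Z_\brho:\ \sup_j\rho_j^{-1}\dist(z_j,\UU)<1\Big\}
\]
and the class
\[
\Bb_{X,\brho}:=\big\{v:\Omega_\brho\to X\text{ holomorphic}:\ \|v(\bz)\|_X\le\exp(\|\bz\|_\brho)\text{ for all }\bz\in\Omega_\brho\big\}.
\]
The set $\UU_0^\infty:=\UU^\infty\cap Z_\brho\subset\Omega_\brho$ equals $\II^\infty$ in case (A). In case (G) it has full measure by the Borel--Cantelli lemma. We write $\|\cdot\|_p$ for the norm of $L_p(\UU^\infty,X;\bmu)$. A linear sampling algorithm has the form
\begin{equation}\label{alg}
S_nv=\sum_{i=1}^nv(\by_i)h_i,\qquad \by_i\in\UU_0^\infty,\quad h_i\in L_p(\UU^\infty,\CC;\bmu).
\end{equation}
The sampling width $\varrho_n(\Bb_{X,\brho},L_p)$ is the infimum of $\sup_{v\in\Bb_{X,\brho}}\|v-S_nv\|_p$ over all such algorithms.

Our basic result (Theorem \ref{thm:main}) is that in both cases, and for every $0<q<\infty$, an explicit sparse-grid polynomial interpolation $S_n$ satisfies
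\[
\sup_{v\in\Bb_{X,\brho}}\|v-S_nv\|_p\le Cn^{-1/q}.
\]
In fact these errors form an $\ell_q$-sequence. For infinite-dimensional $X$ no algorithm does better (Corollary \ref{cor:widths}):
\[
\sup_{\|\brho^{-1}\|_{\ell_q}\le1}\varrho_n(\Bb_{X,\brho},L_p)\asymp n^{-1/q}.
\]

The main application is Theorem \ref{thm:pde}. Under \eqref{hyp}, with $V:=H_0^1(D)$ and any $0<q<\infty$,
\begin{align*}
\sup_{\by\in\II^\infty}\|u(\by)-S_nu(\by)\|_V&\le C\|f\|_{V'}\,n^{-1/q}&&\text{(affine inputs)},\\
\|u-S_nu\|_p&\le C\|f\|_{V'}\,n^{-1/q},\quad p<\infty&&\text{(log-normal inputs)}.
\end{align*}
This extends \cite[Theorem 3.1]{BD} to the whole range of $q$ and to stronger norms. It also shows that classical Chebyshev and Gauss--Hermite collocation, on a suitable index set, loses nothing against the $n$-term rate. By Theorem \ref{thm:pdelower}, the bound cannot be improved under \eqref{hyp}, even in $L_2$ and even by intrusive $n$-term methods.

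The usual analysis of sparse grids adds up the norms of single increments, which costs the factor $n^{1/2}$. We give each increment an integer level and estimate the sum of a whole level at once, as a coefficient of a generating polynomial. The model for this is Bohr's theorem on the uniform convergence of bounded Dirichlet series \cite{Bohr}. Blocks of a different kind are estimated in \cite{LZ}. We bound the generating polynomial by a classical positive kernel of Riesz product type. In the Gaussian case we add an inequality of Maurey and Pisier \cite{MP} and decoupling by random partitions, as in \cite{CMS}. The versions we need are proved below.

Section \ref{sec:bochner} contains the algorithm and the bounds for $\Bb_{X,\brho}$. Sections \ref{sec:pde} and \ref{sec:hol} apply them to elliptic PDEs and to more general holomorphic maps. Section \ref{sec:constr} discusses the construction and the limits of the results.

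\medskip\noindent
{\bf Notations:} $\FF$ is the set of finitely supported sequences of non-negative integers, and $x_+:=\max\{x,0\}$. The symbol $\|\cdot\|_p$ is also used for functions of finitely many variables and for random variables. For $p=\infty$ it denotes the supremum over all points. We fix $A\ge\|\brho^{-1}\|_{\ell_q}$, so that $\rho_j^{-1}\le A$ for all $j$. In Section \ref{sec:bochner}, constants $C$ depend only on $q$ and $A$, and in case (G) also on $p,t,C_X$.

\section{Sampling recovery in Bochner spaces}\label{sec:bochner}

In case (A) it suffices to prove upper bounds for $p=\infty$, and we do so. Throughout we put
\[
r:=\lceil q+6/q+8\rceil .
\]

\subsection{Univariate interpolation}

Let $H_k$ be the Hermite polynomials, orthonormal with respect to $\gamma$. For $k\in\NN_0$ let $I_k$ be Lagrange interpolation at the following $k+1$ nodes. In case (A) they are the zeros of the Chebyshev polynomial of degree $k+1$. In case (G) they are the zeros of $H_{k+1}(\cdot/\tau)$, where $\tau:=1$ if $p=2$ and $\tau:=\sqrt p$ if $p>2$. Put $\Delta_0:=I_0$ and $\Delta_k:=I_k-I_{k-1}$ for $k\ge1$. In both cases $\Delta_0g=g(0)$.

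\begin{lemma}\label{lem:uni}
There are measurable functions $\varphi_k\ge0$ on $\UU$ with $\|\varphi_k\|_p\le C(k+1)^{-3/q-2}$ such that
\[
|g(y)-I_kg(y)|\le\varphi_k(y)\,\sup_{x\in\UU}\ee^{-A|x|}|g^{(r)}(x)|,\qquad y\in\UU,\ k\in\NN_0,
\]
for all $g\in C^r(\UU)$ with $g(0)=\dots=g^{(r-1)}(0)=0$.
\end{lemma}

\begin{proof}
We may assume that the supremum is $1$. Then $|g^{(i)}(x)|\le|x|^{r-i}\ee^{A|x|}$ for $0\le i\le r$. In case (A) the Lebesgue constant of $I_k$ is at most $k+1$, so by Jackson's theorem we can take $\varphi_k:=C(k+1)^{1-r}$.

Consider case (G). Let $\gamma_\tau$ be the centred Gaussian measure of variance $\tau^2$, and let $\tilde H_l:=H_l(\cdot/\tau)$. Write $g=\sum_lg_l\tilde H_l$ in $L_2(\gamma_\tau)$. For $l\ge r$, integration by parts gives
\[
g_l=\tau^r\sqrt{(l-r)!/l!}\int g^{(r)}\tilde H_{l-r}\rd\gamma_\tau .
\]
Hence $|g_l|\le C(l+1)^{-r/2}$ for all $l$. By Cram\'er's inequality $|H_l(x)|\le2\ee^{x^2/4}$ \cite[22.14.17]{AS}, the series converges to $g$ locally uniformly. Since $I_k\tilde H_l=\tilde H_l$ for $l\le k$, the pointwise estimate holds with
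\[
\varphi_k:=C\sum_{l>k}(l+1)^{-r/2}\big(|\tilde H_l|+|I_k\tilde H_l|\big).
\]

To bound $I_k\tilde H_l$ we argue as in \cite{EST}. Let $Q$ be the Gauss rule for $\gamma$ with $k+1$ nodes. Its nodes satisfy $x^2\le4k$. Markov's error formula gives $Q(x^{2i})\le\int x^{2i}\rd\gamma$ for all $i$. With $\kappa:=\frac12-\frac1{4(k+1)}$ we get
\[
\|I_k\tilde H_l\|_{L_2(\gamma_\tau)}^2=Q(H_l^2)\le4Q(\ee^{x^2/2})\le4\ee\,Q(\ee^{\kappa x^2})\le4\ee\int\ee^{\kappa x^2}\rd\gamma=4\ee\sqrt{2(k+1)}.
\]
If $p>2$, Cram\'er's inequality and the Cauchy--Schwarz inequality now give
\[
|\tilde H_l(y)|+|I_k\tilde H_l(y)|\le C(k+1)^{3/4}\ee^{y^2/(4p)},
\]
and $\ee^{y^2/(4p)}\in L_p(\gamma)$. Thus $\|\tilde H_l\|_p+\|I_k\tilde H_l\|_p\le C(k+1)$ both for $p=2$ and for $p>2$. It follows that $\|\varphi_k\|_p\le C(k+1)^{2-r/2}$, which suffices since $r\ge6/q+8$.
\end{proof}

\subsection{Substitution in Taylor expansions}

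Let $F$ be an $X$-valued holomorphic function on the open unit polydisc of $\CC^m$ with $\|F\|_X\le1$, and let $F_\nu$ be its Taylor coefficients at $0$. For vectors $\xi_j=(\xi_{j,1},\dots,\xi_{j,r-1})\in\CC^{r-1}$ put
\[
\Phi_F(\xi_1,\dots,\xi_m):=\sum_{\nu\in\{0,\dots,r-1\}^m}F_\nu\prod_{j=1}^m\xi_{j,\nu_j},\qquad \xi_{j,0}:=1.
\]
This function is affine in each $\xi_j$. The point of the next two lemmata is that their bounds do not depend on $m$.

\begin{lemma}\label{lem:pos}
Let $X$ be any complex Banach space. If $\sum_{l=1}^{r-1}|\xi_{j,l}|\le1/2$ for every $j$, then $\|\Phi_F(\xi)\|_X\le1$.
\end{lemma}

\begin{proof}
The functions $K_j(x):=1+2\,\mathrm{Re}\sum_{l=1}^{r-1}\xi_{j,l}\ee^{-\mathrm ilx}$ are non-negative and have mean $1$ on $[0,2\pi]$. For $0<\sigma<1$,
\[
\int_{[0,2\pi]^m}F(\sigma\ee^{\mathrm ix_1},\dots,\sigma\ee^{\mathrm ix_m})\prod_{j=1}^mK_j(x_j)\frac{\mathrm dx_j}{2\pi}
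=\sum_{\nu\in\{0,\dots,r-1\}^m}\sigma^{\nu_1+\dots+\nu_m}F_\nu\prod_{j=1}^m\xi_{j,\nu_j}.
\]
The left-hand side has norm at most $1$. Let $\sigma\to1$.
\end{proof}

\begin{lemma}\label{lem:random}
Let $X$ satisfy \eqref{cotype} with an integer $t$, and put $C_0:=2+8C_X$. If $\xi_1,\dots,\xi_m$ are independent random vectors with $\|\xi_{j,l}\|_{2t}\le(16\ee rC_0)^{-1}$ for all $j$ and $1\le l<r$, then $\|\Phi_F(\xi)\|_t\le2$.
\end{lemma}

\begin{proof}
\emph{Step 1: linear forms.} We show that independent symmetric complex random variables $\eta_j$ with $\|\eta_j\|_{2t}\le1$ satisfy
\begin{equation}\label{MP}
\Big\|\sum_j\eta_jx_j\Big\|_t\le C_0\Big\|\sum_j\epsilon_jx_j\Big\|_t,\qquad x_j\in X.
\end{equation}
Let $M\in\NN$. Let $\chi_j\in\{0,1\}$ be independent of each other and of the signs, with $\PP(\chi_j=1)\le1/M$. We claim that
\begin{equation}\label{selector}
\Big\|\sum_j\epsilon_j\chi_jx_j\Big\|_t\le C_XM^{-1/t}\Big\|\sum_j\epsilon_jx_j\Big\|_t.
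\end{equation}
By the contraction principle we may assume that $\PP(\chi_j=1)=1/M$. Distribute the indices independently and uniformly into classes $\Jj_1,\dots,\Jj_M$. The indicator of each class has the law of $(\chi_j)_j$. Applying \eqref{cotype} to the $M$ vectors $\sum_{j\in\Jj_i}\epsilon_jx_j$ and taking expectations gives \eqref{selector}.

Now replace $\eta_j$ by $\epsilon_j\eta_j$, which has the same law. Split $\eta_j$ according to the events $|\eta_j|\le1$ and $2^i<|\eta_j|\le2^{i+1}$, $i\ge0$. Since $\PP(|\eta_j|>2^i)\le2^{-2ti}$, we can use \eqref{selector} with $M=2^{2ti}$. The complex contraction principle, whose constant is $2$, yields \eqref{MP} with the constant $2(1+C_X\sum_{i\ge0}2^{i+1}4^{-i})=C_0$.

\emph{Step 2: multi-affine functions.} Let $\Psi:\CC^m\to X$ be affine in each variable and bounded by $1$ on the closed unit polydisc. Let $\Psi_k$ be its homogeneous part of degree $k$. For $k\ge1$ and a map $\pi:\{1,\dots,m\}\to\{1,\dots,k\}$, let $\Psi_\pi(x)$ be the coefficient of $w_1\cdots w_k$ in $\Psi\big((w_{\pi(j)}x_j)_j\big)$. By Cauchy's estimate, $\Psi_\pi$ is bounded by $1$ on the polydisc. It is linear in each of the $k$ groups of variables $\pi^{-1}(i)$. Applying \eqref{MP} to one group at a time, conditionally on the others, gives
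\[
\|\Psi_\pi(\eta)\|_t\le C_0^k\|\Psi_\pi(\epsilon)\|_t\le C_0^k
\]
for $\eta$ as in Step 1. The average of $\Psi_\pi$ over all $\pi$ is $k!\,k^{-k}\Psi_k$. Hence $\|\Psi_k(\eta)\|_t\le(\ee C_0)^k$. By homogeneity, independent symmetric $\eta_j$ with $\|\eta_j\|_{2t}\le(2\ee C_0)^{-1}$ therefore satisfy
\begin{equation}\label{multi}
\|\Psi(\eta)\|_t\le\sum_{k\ge0}2^{-k}=2.
\end{equation}

\emph{Step 3: reduction to Step 2.} Let $\xi'$ be a copy of $\xi$, and let $l_1,\dots,l_m$ be uniform on $\{1,\dots,r-1\}$, all independent of each other and of $\xi$. With the unit vectors $\boldsymbol e_l$ of $\CC^{r-1}$, put
\[
\eta_j:=4(r-1)(\xi_{j,l_j}-\xi'_{j,l_j}),\qquad \tilde\xi_j:=\EE\xi_j+\tfrac14\eta_j\boldsymbol e_{l_j}.
\]
Given $\xi$, the $\tilde\xi_j$ are independent with means $\xi_j$. Thus $\Phi_F(\xi)=\EE[\Phi_F(\tilde\xi)\mid\xi]$, and $\|\Phi_F(\xi)\|_t\le\|\Phi_F(\tilde\xi)\|_t$.

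Now condition on $l_1,\dots,l_m$. The $\eta_j$ are independent and symmetric, with $\|\eta_j\|_{2t}\le(2\ee C_0)^{-1}$. Since $\sum_l|\EE\xi_{j,l}|\le1/4$, Lemma \ref{lem:pos} shows that
\[
\Psi(x):=\Phi_F\big((\EE\xi_j+\tfrac14x_j\boldsymbol e_{l_j})_j\big)
\]
is bounded by $1$ on the closed unit polydisc. So \eqref{multi} applies to $\Phi_F(\tilde\xi)=\Psi(\eta)$.
\end{proof}

Put $(p_*,\theta):=(\infty,1/(2r))$ in case (A), and $(p_*,\theta):=(2t,(16\ee rC_0)^{-1})$ in case (G). In both cases we have proved, for functions $\xi_{j,l}$ on $\UU$,
\begin{equation}\label{subst}
\max_{j,\ 1\le l<r}\|\xi_{j,l}\|_{p_*}\le\theta\quad\Longrightarrow\quad\big\|\Phi_F(\xi_1(y_1),\dots,\xi_m(y_m))\big\|_p\le2.
\end{equation}

\subsection{Convergence rates}

We first define the algorithm. Fix $\delta\in(0,1]$, independent of $\brho$, such that
\begin{equation}\label{delta}
\delta\sum_{k=1}^l(k+1)^{3/q}\|\Delta_ky^l\|_{p_*}\le\theta,\qquad 1\le l<r.
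\end{equation}
Define integer levels by $\lambda_{j,0}:=0$ and
\begin{equation}\label{levels}
\lambda_{j,k}:=\Big\lfloor\log_2\big(\max\{1,\delta\rho_j\}\,(k+1)^{3/q}\big)\Big\rfloor\quad(k\ge1),\qquad
\lambda(\bs):=\sum_j\lambda_{j,s_j}\quad(\bs\in\FF).
\end{equation}
Let $\Delta_\bs:=\bigotimes_j\Delta_{s_j}$; this operator sets the variables with $s_j=0$ to zero. For integers $L\ge-1$ put
\[
\Lambda(L):=\{\bs\in\FF:\lambda(\bs)\le L\},\qquad I_{\Lambda(L)}:=\sum_{\bs\in\Lambda(L)}\Delta_\bs,\qquad n(L):=\sum_{\bs\in\Lambda(L)}\prod_j(s_j+1).
\]
Since $2^{\lambda_{j,k}}\ge\frac12\delta\rho_j(k+1)^{3/q}$ for $k\ge1$, we have
\begin{equation}\label{count}
W:=\sum_{\bs\in\FF}2^{-q\lambda(\bs)}\prod_j(s_j+1)
\le\prod_j\Big(1+\Big(\frac2{\delta\rho_j}\Big)^q\sum_{k\ge1}(k+1)^{-2}\Big)\le\exp\big((2A/\delta)^q\big).
\end{equation}
In particular $\Lambda(L)$ is finite. It is also downward closed. So $I_{\Lambda(L)}$ is a linear combination of the operators $\bigotimes_jI_{s_j}$, $\bs\in\Lambda(L)$, and uses at most $n(L)$ points. Let $L_n$ be the largest $L\ge-1$ with $n(L)\le n$. Then
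\begin{equation}\label{Sn}
S_n:=I_{\Lambda(L_n)}
\end{equation}
is of the form \eqref{alg}, with finitely supported points and polynomials $h_i$.

We need some preparation for the error estimate. For $g$ holomorphic on $\Omega_j:=\{z\in\CC:\dist(z,\UU)<\rho_j\}$ put
\[
\|g\|_{(j)}:=\sup_{z\in\Omega_j}\frac{|g(z)|}{\omega_j(z)},\qquad\omega_j(z):=\exp\big((|z|/\rho_j-1)_+\big).
\]
Note that $\omega_j=1$ on the disc $|z|<\rho_j$. Let $T_jg(y):=\sum_{l<r}c_{j,l}(g)(y/\rho_j)^l$ be the Taylor polynomial of $g$ at $0$. Cauchy's estimates give
\[
|c_{j,l}(g)|\le\|g\|_{(j)},\qquad |g^{(r)}(y)|\le r!\,\rho_j^{-r}\ee^{A|y|}\|g\|_{(j)}\quad(y\in\UU).
\]
Hence, by Lemma \ref{lem:uni},
\begin{equation}\label{rem}
\big|(\mathrm{Id}-I_k)(g-T_jg)(y)\big|\le r!\,\rho_j^{-r}\varphi_k(y)\|g\|_{(j)}.
\end{equation}

For $v\in\Bb_{X,\brho}$, the function $v_m(z_1,\dots,z_m):=v(z_1,\dots,z_m,0,\dots)$ is holomorphic on $\prod_{j\le m}\Omega_j$ and is bounded by $\ee\prod_{j\le m}\omega_j(z_j)$. Let $\Jj\subset\{1,\dots,m\}$. For $j\in\Jj$, let $\Gamma_j(g)$ be a finite linear combination of values of $g$ and its derivatives at points of $\UU$, with $|\Gamma_j(g)|\le a_j\|g\|_{(j)}$. Applying $\Gamma_j$ in the variable $z_j$ for each $j\in\Jj$ leaves a holomorphic function of the other variables, and
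\begin{equation}\label{tensor}
\Big\|\Big(\bigotimes_{j\in\Jj}\Gamma_j\Big)v_m\Big\|_X\le\ee\prod_{j\in\Jj}a_j\prod_{j\le m,\ j\notin\Jj}\omega_j(z_j).
\end{equation}
To see this, compose with a functional of norm one on $X$ and treat one variable at a time.

The next lemma is the key estimate. Let $\Rr_{m,J}$ be the set of $\bs\in\FF$ with $s_j\le J$ for $j\le m$ and $s_j=0$ for $j>m$.

\begin{lemma}\label{lem:block}
For all $v\in\Bb_{X,\brho}$, $m,J\in\NN$ and $\ell\in\NN_0$,
\[
\Big\|\sum_{\bs\in\Rr_{m,J},\ \lambda(\bs)=\ell}\Delta_\bs v\Big\|_p\le C2^{-\ell}.
\]
\end{lemma}

\begin{proof}
For $\zeta\in\CC$ put $B_j:=\sum_{k=0}^J\zeta^{\lambda_{j,k}}\Delta_k$ and
\[
P(\zeta):=(B_1\otimes\dots\otimes B_m)v_m=\sum_{\bs\in\Rr_{m,J}}\zeta^{\lambda(\bs)}\Delta_\bs v.
\]
The sum in the lemma is the coefficient of $\zeta^\ell$ in this polynomial. By Cauchy's formula it suffices to show that $\|P(\zeta)\|_p\le C$ for $|\zeta|=2$. Fix such a $\zeta$.

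\emph{Step 1: splitting.} We write $B_j=G_j+E_j$ in such a way that
\begin{align}
G_jg(y)&=c_{j,0}(g)+\sum_{l=1}^{r-1}c_{j,l}(g)\,\xi_{j,l}(y),&\|\xi_{j,l}\|_{p_*}&\le\theta,\label{G}\\
|E_jg(y)|&\le\Theta_j(y)\,\|g\|_{(j)},&\|\Theta_j\|_p&\le C\rho_j^{-q},\label{E}
\end{align}
with suitable functions $\xi_{j,l}$ and $\Theta_j$. We have $B_j1=1$. For $l\ge1$ we have $\Delta_ky^l=0$ if $k=0$ or $k>l$. So \eqref{delta} and \eqref{levels} give
\begin{equation}\label{mono}
\|B_jy^l\|_{p_*}\le\theta\,\delta^{-1}\max\{1,\delta\rho_j\},\qquad1\le l<r.
\end{equation}
Since $\Delta_0(g-T_jg)=0$, \eqref{rem} gives $|B_j(g-T_jg)(y)|\le\Theta_j^0(y)\|g\|_{(j)}$, where
\[
\Theta_j^0:=r!\,\rho_j^{-r}\sum_{k=1}^J2^{\lambda_{j,k}}(\varphi_k+\varphi_{k-1}),\qquad
\|\Theta_j^0\|_p\le C\rho_j^{-r}\max\{1,\delta\rho_j\}.
\]

Suppose that $\delta\rho_j\ge1$, so that $\rho_j\ge1$. Take $G_j:=B_jT_j$, $\xi_{j,l}:=\rho_j^{-l}B_jy^l$ and $\Theta_j:=\Theta_j^0$. Then \eqref{G} follows from \eqref{mono}, and \eqref{E} holds because $r-1\ge q$.

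Suppose that $\delta\rho_j<1$. Take $G_jg:=g(0)$, that is, $\xi_{j,l}:=0$, and put
\[
\Theta_j:=\Theta_j^0+\sum_{l=1}^{r-1}\rho_j^{-l}|B_jy^l|.
\]
Since $\rho_j^{-1}\le A$, we get $\|\Theta_j\|_p\le C\le C\delta^{-q}\rho_j^{-q}$. So \eqref{G} and \eqref{E} hold again.

\emph{Step 2: tensorization.} Expanding the product, we obtain
\[
P(\zeta)=\sum_{\Jj\subset\{1,\dots,m\}}P_\Jj,\qquad P_\Jj:=\Big(\bigotimes_{j\notin\Jj}G_j\Big)\Big(\bigotimes_{j\in\Jj}E_j\Big)v_m .
\]
Fix $\Jj$ and $(y_j)_{j\in\Jj}$. Let $F\big((w_j)_{j\notin\Jj}\big)$ be the value of $(\bigotimes_{j\in\Jj}E_j)v_m$ when the remaining variables equal $\rho_jw_j$. By \eqref{E} and \eqref{tensor}, $F$ is holomorphic on the unit polydisc and is bounded there by $\ee\prod_{j\in\Jj}\Theta_j(y_j)$. By \eqref{G},
\[
P_\Jj(\by)=\Phi_F\big((\xi_j(y_j))_{j\notin\Jj}\big).
\]
Apply \eqref{subst} in the variables $y_j$, $j\notin\Jj$, and then take the $L_p$-norm in the others. This gives $\|P_\Jj\|_p\le2\ee\prod_{j\in\Jj}\|\Theta_j\|_p$. Therefore
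\[
\|P(\zeta)\|_p\le2\ee\prod_{j\le m}(1+C\rho_j^{-q})\le2\ee\exp(CA^q).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $0<q<\infty$ and $\|\brho^{-1}\|_{\ell_q}\le A$. In both cases {\rm (A)} and {\rm (G)}, the algorithms \eqref{Sn} satisfy
\[
\sup_{v\in\Bb_{X,\brho}}\|v-S_nv\|_p\le\beta_n,\qquad n\in\NN,
\]
with a non-increasing sequence $(\beta_n)$ such that $\sum_n\beta_n^q\le C$. In particular, $\beta_n\le Cn^{-1/q}$ and $\beta_n=o(n^{-1/q})$.
\end{theorem}

\begin{proof}
Fix $L\ge-1$, and let $m,J$ be so large that $\Lambda(L)\subset\Rr_{m,J}$. Since $\sum_{\bs\in\Rr_{m,J}}\Delta_\bs v=I_J^{\otimes m}v_m$, Lemma \ref{lem:block} gives
\begin{equation}\label{trunc}
\|I_J^{\otimes m}v_m-I_{\Lambda(L)}v\|_p\le C\sum_{\ell>L}2^{-\ell}=C2^{-L}.
\end{equation}
For $J\ge r-1$ the operator $I_J$ reproduces $T_jg$. By \eqref{rem}, the functional $g\mapsto g(y)-I_Jg(y)$ then has norm at most $r!\rho_j^{-r}\varphi_J(y)$. As $\sum_J\|\varphi_J\|_p<\infty$, this tends to zero for almost every $y$, and for every $y$ in case (A). A telescoping sum and \eqref{tensor} show that $I_J^{\otimes m}v_m\to v_m$ pointwise, in the same sense, as $J\to\infty$. Moreover $v_m\to v$ on $\UU_0^\infty$ as $m\to\infty$, because $v$ is continuous on $\Omega_\brho$. Passing to these two limits in \eqref{trunc}, with Fatou's lemma in case (G), we obtain
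\[
\|v-I_{\Lambda(L)}v\|_p\le C2^{-L}.
\]

Put $\beta_n:=C2^{-L_n}$. If $L_n=L$, then $n<n(L+1)$. Thus, by \eqref{count},
\[
\sum_{n\in\NN}2^{-qL_n}\le\sum_{L\ge-1}n(L+1)2^{-qL}=\frac{2^q\,W}{1-2^{-q}}\le C.
\]
The last two assertions hold for every non-increasing $\ell_q$-sequence.
\end{proof}

\begin{corollary}\label{cor:widths}
Assume {\rm (A)} or {\rm (G)} with $\dim X=\infty$, and let $\brho$ be non-decreasing with $\brho^{-1}\in\ell_q$. Every deterministic algorithm that uses $n$ samples, even a nonlinear and adaptive one, has worst-case $L_p$-error at least $c\rho_{2n}^{-1}$ on $\Bb_{X,\brho}$, where $c>0$ depends only on $\mu$. Consequently, for every $0<q'<\infty$,
\[
\big(\varrho_n(\Bb_{X,\brho},L_p)\big)_{n\in\NN}\in\ell_{q'}\quad\Longleftrightarrow\quad\brho^{-1}\in\ell_{q'},
\]
and
\[
\sup_{\|\brho^{-1}\|_{\ell_q}\le1}\varrho_n(\Bb_{X,\brho},L_p)\asymp n^{-1/q}.
\]
\end{corollary}

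\begin{proof}
Write $\bz':=(z_1,\dots,z_{2n})$. Let $\by_1,\dots,\by_n$ be the points that the algorithm uses for the zero function. Let $Q$ be the orthogonal projection of $\CC^{2n}$ onto the orthogonal complement of $\by_1',\dots,\by_n'$. Its rank is at least $n$. By Dvoretzky's theorem there is a linear map $T:\CC^{2n}\to X$ with $\frac12|x|\le\|Tx\|_X\le|x|$, where $|\cdot|$ is the Euclidean norm. The function
\[
v(\bz):=\frac{TQ\bz'}{\sqrt{2n}\,\rho_{2n}}
\]
satisfies $\|v(\bz)\|_X\le\|\bz\|_\brho$, so $\pm v\in\Bb_{X,\brho}$. It vanishes at the sample points, so the algorithm has error at least $\|v\|_2$ on $v$ or on $-v$. Finally,
\[
\|v\|_2^2\ge\frac{\Var(\mu)\operatorname{tr}Q}{8n\rho_{2n}^2}\ge\frac{\Var(\mu)}{8\rho_{2n}^2}.
\]
The equivalence follows from this and Theorem \ref{thm:main}. For the lower bound in the last relation, take $\rho_j^q:=4n\,2^{(j-2n)_+}$.
\end{proof}

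\section{Applications to parametric elliptic PDEs}\label{sec:pde}

\subsection{Introductory remarks}

Let $D\subset\RR^d$ be a bounded Lipschitz domain. Let $V:=H_0^1(D;\CC)$ with the norm $\|\nabla\cdot\|_{L_2(D)}$, and let $f\in V'$. We consider the weak solution $u(\by)\in V$ of
\begin{equation}\label{pde}
-\dv\big(a(\by)\nabla u(\by)\big)=f\quad\text{in }D,\qquad u(\by)|_{\partial D}=0.
\end{equation}
Let $\bar a,\psi_j\in L_\infty(D)$ be real, and put $b(\by):=\sum_jy_j\psi_j$. The affine model belongs to case (A) and is given by
\begin{equation}\label{affine}
a(\by)=\bar a+b(\by),\qquad \bar a-\sum_j|\psi_j|\ge a_{\min}>0.
\end{equation}
The log-normal model belongs to case (G) and is given by
\begin{equation}\label{lognormal}
a(\by)=\exp(b(\by)).
\end{equation}

In the log-normal case, \eqref{hyp} is the hypothesis of \cite[Theorem 3.1]{BD} without the restriction $q<2$. In the affine case that theorem assumes $\|\sum_j\rho_j|\psi_j|/\bar a\|_{L_\infty(D)}<1$ and $\operatorname{ess\,inf}\bar a>0$, where $\rho_j>1$ as in \cite{BCM}. These conditions imply the first part of \eqref{hyp} and the ellipticity in \eqref{affine}. Thus we make no additional assumption.

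\subsection{Convergence rates}

We begin with a form of the well-known holomorphy of the solution map; cf.\ \cite{CD,DNSZ}.

\begin{lemma}\label{lem:hol}
Assume \eqref{hyp} with $R>0$. Put $\kappa:=a_{\min}/(2R)$ and $M:=2/a_{\min}$ for the model \eqref{affine}. Put $\kappa:=1/R$ and $M:=1/\cos1$ for the model \eqref{lognormal}. Then $u\in M\|f\|_{V'}\,\Bb_{V,\kappa\brho}$.
\end{lemma}

\begin{proof}
For $\bz\in Z_\brho$ the series $b(\bz)$ converges in $L_\infty(D;\CC)$, and $\|b(\bz)\|_{L_\infty}\le R\|\bz\|_\brho=\kappa R\|\bz\|_{\kappa\brho}$. So $\bz\mapsto a(\bz)$ is holomorphic. Let $\bz\in\Omega_{\kappa\brho}$.

In the affine case each $z_j$ lies within distance $\kappa\rho_j$ of $\II$. Hence $\mathrm{Re}\,a(\bz)\ge a_{\min}-\kappa R=a_{\min}/2$. In the log-normal case $|\mathrm{Im}\,b(\bz)|\le\kappa R=1$. Hence $\mathrm{Re}\,a(\bz)\ge\cos(1)\exp(-\|\bz\|_{\kappa\brho})$.

By the Lax--Milgram lemma, the operator $-\dv(a(\bz)\nabla\,\cdot):V\to V'$ is invertible, and its inverse has norm at most $M\exp(\|\bz\|_{\kappa\brho})$. Since inversion of operators is holomorphic, the lemma follows.
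\end{proof}

Theorem \ref{thm:main} with $X=V$ now gives our main result on PDEs.

\begin{theorem}\label{thm:pde}
Assume \eqref{hyp} for some $0<q<\infty$. Let $p=\infty$ for the affine model \eqref{affine}, and let $2\le p<\infty$ for the log-normal model \eqref{lognormal}. Let $S_n$ be the sparse-grid interpolation \eqref{Sn} for the sequence $\kappa\brho$ of Lemma \ref{lem:hol}. Then the solution of \eqref{pde} satisfies
\[
\|u-S_nu\|_{L_p(\UU^\infty,V;\bmu)}\le CM\|f\|_{V'}\,n^{-1/q},\qquad n\in\NN,
\]
and these errors form an $\ell_q$-sequence. The constant $C$ depends only on $p$, $q$ and $\|(\kappa\brho)^{-1}\|_{\ell_q}$. The algorithm depends only on $p$, $q$ and $\kappa\brho$.
\end{theorem}

The function $S_nu$ takes its values in a subspace of $V$ of dimension at most $n$. So in the affine case the Kolmogorov widths of $u(\II^\infty)$ in $V$ belong to $\ell_q$. This reaches the endpoint that is not covered by the bound from \cite{LZ}.

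\begin{corollary}\label{cor:wavelet}
Suppose that the $\psi_j$ are grouped into levels $l\in\NN_0$ with $O(2^{dl})$ elements each. Suppose that the sum of $|\psi_j|$ over level $l$ is $O(2^{-\alpha l})$ in $L_\infty(D)$ for some $\alpha>0$. Then for both models and every $s<\alpha/d$, sparse-grid interpolation attains the error $O(n^{-s})$ in the norms of Theorem \ref{thm:pde}.
\end{corollary}

\begin{proof}
The weights $\rho_j:=2^{\alpha l}(l+1)^{-2}$ on level $l$ satisfy \eqref{hyp} for every $q>d/\alpha$.
\end{proof}

For wavelet expansions with $\|\psi_j\|_{L_\infty}\asymp2^{-\alpha l}$ and $\asymp2^{dl}$ elements on level $l$, condition \eqref{hyp} forces $q>d/\alpha$. Hence \cite[Theorem 3.1]{BD} requires $\alpha>d/2$. The L\'evy--Ciesielski expansion of the Brownian bridge has $d=1$ and $\alpha=1/2$, and lies outside that range. For this expansion, Corollary \ref{cor:wavelet} gives Gauss--Hermite collocation every $L_2$-rate below $1/2$.

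To show that Theorem \ref{thm:pde} is optimal, we put
\[
\mathcal E_n(u):=\inf_{\dim V_n\le n}\Big(\int\dist(u(\by),V_n)_V^2\rd\bmu(\by)\Big)^{1/2}.
\]
This is a lower bound for the $L_2$-error of every algorithm \eqref{alg} and of every $n$-term expansion, even if they are tailored to $u$. We use inputs with disjoint supports, in the spirit of \cite[Section 4.1]{BCM}.

\begin{theorem}\label{thm:pdelower}
Let $0<q<\infty$, and let $D_j\subset D$, $j\in\NN$, be disjoint open balls. For non-decreasing $\brho$ with $\|\brho^{-1}\|_{\ell_q}\le1$, put $\psi_j:=(2\rho_j)^{-1}\mathbf 1_{D_j}$ and $\bar a:=1$, so that $R=a_{\min}=1/2$ are admissible. The following holds for both models.
\begin{enumerate}
\item[\rm(i)] For every such $\brho$ and every $n$ there is $f$ with $\|f\|_{V'}=1$ and $\mathcal E_n(u)\ge c\rho_{2n}^{-1}$, where $c>0$ depends only on $\mu$.
\item[\rm(ii)] For every positive sequence $\alpha_n\to0$ there are one such $\brho$ and one $f$ with $\|f\|_{V'}=1$ for which $\mathcal E_n(u)\ge\alpha_nn^{-1/q}$ for infinitely many $n$.
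\end{enumerate}
\end{theorem}

\begin{proof}
Choose $w_j\in C_c^\infty(D_j)$ with $\|w_j\|_V=1$. These functions are orthonormal in $V$. For real $x_j$ with $\sum_jx_j^2=1$, let $f:=-\dv\nabla\sum_jx_jw_j$, so that $\|f\|_{V'}=1$. Since $a(\by)$ is constant on each $D_j$, the solution is
\[
u(\by)=\sum_jx_j\phi_j(y_j)w_j,\qquad \phi_j(y):=\Big(1+\frac y{2\rho_j}\Big)^{-1}\ \text{ or }\ \phi_j(y):=\exp\Big(-\frac y{2\rho_j}\Big).
\]
As $\rho_j\ge1$, we have $|\phi_j'|\ge1/(5\rho_j)$ on $\II$. Hence $\Var_\mu(\phi_j)\ge c_0^2\rho_j^{-2}$, where $c_0>0$ depends only on $\mu$.

Let $P$ be an orthogonal projection in $V$ of rank at most $n$. By the independence of the $y_j$,
\[
\|u-Pu\|_2^2\ge\sum_jx_j^2\Var_\mu(\phi_j)\,\|w_j-Pw_j\|_V^2 .
\]
Also $\sum_j\|Pw_j\|_V^2\le n$. So for every set $\Jj$ of $2n$ indices,
\begin{equation}\label{lower}
\mathcal E_n(u)\ge c_0\sqrt n\,\min_{j\in\Jj}|x_j|\rho_j^{-1}.
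\end{equation}

For (i), take $\Jj=\{1,\dots,2n\}$ and $x_j=(2n)^{-1/2}$ on $\Jj$. For (ii), split $\NN$ into consecutive blocks $\Jj_i$ of lengths $2n_i$, where $n_1<n_2<\cdots$. Put
\begin{equation}\label{blocks}
\rho_j^{-q}:=x_j^2:=\frac1{2^{i+1}n_i},\qquad j\in\Jj_i .
\end{equation}
Both sequences sum to $1$. By \eqref{lower}, $\mathcal E_{n_i}(u)\ge c_0\,2^{-(i+1)(1/2+1/q)}n_i^{-1/q}$. It remains to choose $n_i$ so large that $\alpha_{n_i}\le c_0\,2^{-(i+1)(1/2+1/q)}$.
\end{proof}

\section{Applications to holomorphic functions}\label{sec:hol}

The elliptic equation entered the upper bound only through Lemma \ref{lem:hol}. The same argument applies to general holomorphic maps of the input field.

\begin{corollary}\label{cor:general}
Assume {\rm (A)} or {\rm (G)}, and let $\brho^{-1}\in\ell_q$ with $0<q<\infty$. Let $Y$ be a complex Banach space and $b:Z_\brho\to Y$ a linear map of norm at most $R>0$. Let $\Vv$ be an $X$-valued holomorphic map on $\{w\in Y:\dist(w,b(\UU_0^\infty))<\varepsilon\}$ with $\|\Vv(w)\|_X\le M\exp(K\|w\|_Y)$, where $\varepsilon,K>0$. Put $\kappa:=\min\{\varepsilon,1/K\}/R$. Then $v:=\Vv\circ b$ and the algorithms \eqref{Sn} for $\kappa\brho$ satisfy
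\[
\|v-S_nv\|_p\le CMn^{-1/q},
\]
where $C$ is the constant of Theorem \ref{thm:main} for $\kappa\brho$.
\end{corollary}

\begin{proof}
Let $\bz\in\Omega_{\kappa\brho}$, and let $y_j$ be the point of $\UU$ nearest to $z_j$. Then $|y_j|\le|z_j|$, so $\by\in\UU_0^\infty$. Moreover $\|b(\bz)-b(\by)\|_Y<\kappa R\le\varepsilon$ and $K\|b(\bz)\|_Y\le\|\bz\|_{\kappa\brho}$. Thus $v\in M\Bb_{X,\kappa\brho}$, and Theorem \ref{thm:main} applies.
\end{proof}

As an example, consider the parabolic problem of \cite[Section 4]{BD},
\[
\partial_tu-\dv(\ee^w\nabla u)=f\ \text{ in }(0,T)\times D,\qquad u|_{\partial D}=0,\qquad u(0)=u_0,
\]
with $f\in L_2(0,T;V')$ and $u_0\in L_2(D)$. Take $Y=L_\infty(D;\CC)$ and the Hilbert space $X=L_2(0,T;V)\cap H^1(0,T;V')$. If $\|\mathrm{Im}\,w\|_{L_\infty}<1$, then $\mathrm{Re}\,\ee^w\ge\cos(1)\ee^{-\|w\|_Y}$ and $|\ee^w|\le\ee^{\|w\|_Y}$. The problem is then well posed, and the energy estimate gives $\|u\|_X\le M\exp(2\|w\|_Y)$ with $M$ depending on the data. The solution is holomorphic in $w$, again by operator inversion. So under \eqref{hyp}, the parabolic problem with log-normal inputs has the sampling rate $n^{-1/q}$ for all $0<q<\infty$ and $p<\infty$.

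\section{Constructiveness and limitations}\label{sec:constr}

The algorithm is given explicitly by \eqref{delta}, \eqref{levels} and \eqref{Sn}. It needs no random draw, subsampling or least squares solve. As in \cite{BD}, the weights are assumed to be known. Our value of $\delta$ is small and our constants are large; we have not tried to optimize them.

In case (A) the proof uses only two properties of the nodes: $I_0g=g(0)$, and polynomial growth of the Lebesgue constants, with $r$ increased if necessary. For a nested sequence of nodes with these properties, $I_{\Lambda(L)}$ is the interpolation operator of \cite{CCS} and uses exactly $|\Lambda(L)|$ points.

In case (G), Theorem \ref{thm:main} fails if the cotype assumption is simply dropped. Take $X=c_0$, $v(\bz):=(z_j/\rho_j)_j$ and $\brho$ as in \eqref{blocks}. For any $\delta$, at most $n$ coordinates are active in the grid of $S_n$, and the other components of $S_nv$ vanish. Hence
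\[
\|v-S_{n_i}v\|_2\ge(2^{i+1}n_i)^{-1/q}\,\EE\max_{j\le n_i}|y_j|\ge c\,(2^{i+1}n_i)^{-1/q}\sqrt{\log n_i},
\]
which is not $O(n_i^{-1/q})$ if the $n_i$ grow fast. We do not know whether another algorithm attains $n^{-1/q}$ in case (G) for every Banach space. This question does not affect the PDEs above, whose solution spaces are Hilbert spaces.

Finally, optimality refers to the hypothesis \eqref{hyp}. Further information on the $\psi_j$ can give better $L_2$-rates for a particular problem; see \cite{DHN} for globally supported inputs.

\end{document}
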